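# A short uniform proof that the composition posets are dual graded and dual filtered graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Willigenburg proved that the right and left composition posets each form dual graded graphs with the quasisymmetric composition poset, and dual filtered graphs with its deformation. We derive all four statements from one telescoping identity. The proof uses only the definitions. It needs no bijections, Knuth relations or Pieri rules.

## 1. The theorem

A *composition* is a finite, possibly empty, list $\alpha$ of positive integers, called its parts. Its size $|\alpha|$ is the sum of its parts. Let $V$ be the free $\mathbb Z[q]$-module with the compositions as a basis. Operators are composed from right to left, and $[A,B]=AB-BA$. For $i\ge1$ define linear operators on $V$ as follows.

- $d_i$ lowers by one the last part equal to $i$, and deletes that part if it becomes $0$.
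- $a_i$ appends a part $i$ at the end. We also put $a_0=1$.
- $u_i=a_i\,d_1d_2\cdots d_{i-1}$.
- $t_1$ inserts a part $1$ at the front. For $i\ge 2$, $t_i$ raises by one the first part equal to $i-1$.

If the required part does not exist, the result is the zero vector. For $I=\{i_1<\dots<i_k\}$ write $d_I=d_{i_1}\cdots d_{i_k}$, and put

$$
U=\sum_{i\ge1}u_i,\qquad T=\sum_{i\ge1}t_i,\qquad D=\sum_{i\ge1}d_i,\qquad \widetilde D=\sum_{I\ne\emptyset}d_I .
$$

Each sum is finite on any given composition.

Four graphs on the set of compositions, ranked by size, are considered in [9]. The right and left composition posets $\mathcal R_c$ and $\mathcal L_c$ have edges $(\alpha,u_i\alpha)$ and $(\alpha,t_i\alpha)$, respectively. The quasisymmetric composition poset $\mathcal Q_c$ has edges $(d_i\alpha,\alpha)$. Its deformation $\widetilde{\mathcal Q}_c$ has edges $(d_I\alpha,\alpha)$ with $I\neq\emptyset$.

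An edge determines its label $i$ or $I$, which records the values of $k\ge1$ for which the number of parts $\ge k$ changes. So no edge is counted twice in the sums above. Thus $U,T$ are the up operators of $\mathcal R_c,\mathcal L_c$, and $D,\widetilde D$ are the down operators of $\mathcal Q_c,\widetilde{\mathcal Q}_c$.

**Theorem** (van Willigenburg [9, Theorems 3.3, 3.8, 3.15, 3.17]). *For both $X=U$ and $X=T$,*

$$
DX-XD=1\qquad\text{and}\qquad \widetilde DX-X\widetilde D=\widetilde D+1 .
$$

*That is, each of $\mathcal R_c$ and $\mathcal L_c$ forms a pair of dual graded graphs [3] with $\mathcal Q_c$, and a pair of dual filtered graphs [7] with $\widetilde{\mathcal Q}_c$.*

Put

$$
H=(1+qd_1)(1+qd_2)\cdots=1+\sum_{I\neq\emptyset}q^{|I|}d_I .
$$

We shall prove, for $X=U$ and $X=T$, the single identity

$$
HX-XH=qH. \tag{1}
$$

The coefficient of $q$ in (1) is the first identity of the theorem, and the value at $q=1$ is the second. Both then hold over $\mathbb Z$, and hence over every field.

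## 2. Earlier proofs and what is new

The only direct proof I know is the original one [9]. It uses ten lemmas, five of whose proofs are omitted there, and it treats the two posets by different methods.

- For $\mathcal R_c$, it uses distant commutativity and two Knuth relations among the $d_i$ to show that $u_i$ and $d_j$ satisfy the relations of Fomin's Schur operators [4]. It then cancels terms by a bijection on pairs $(I,i)$. Remark 3.10 of [9] observes that Fomin's Cauchy identity can replace this last step.
- For $\mathcal L_c$, Fomin's relations fail. The cancellation is done by a second bijection, which depends on the composition being acted on.

There is also an indirect route. The Pieri rules of [2, 5, 8] identify $U$ and $T$ with multiplication operators on noncommutative symmetric functions, and the coefficients of $H$ with adjoints of multiplication operators on quasisymmetric functions. The Hopf-algebraic constructions of [1, 7] then apply. That route rests on three substantial theorems about composition tableaux.

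What is new here is the proof, which makes two simplifications.

1. **One criterion covers both posets.** Lemma 1 asks for less than Fomin's relations, and it holds for $\mathcal L_c$ as well as $\mathcal R_c$. Its proof is the expansion of one product. It replaces both bijections and the four separate final arguments.
2. **One induction handles the right poset.** Lemma 2 replaces the three relations among the $d_i$, the case analyses they require, and the rewriting argument that uses them.

The commutators $[d_j,t_i]$ and $[d_j,u_i]$ computed below appear, in other notation, in [9, Lemmas 2.17–2.20]. They are proved here from the definitions. Passing an auxiliary operator through an ordered product, one factor at a time, is a standard device for solvable lattice models. It was used for Schur operators by Fomin [4]; see also [10].

## 3. The proof

### 3.1. Telescoping

**Lemma 1.** *Let $X$ be a linear operator on $V$ that raises size by one. Suppose there are linear operators $e_0=1,e_1,e_2,\dots$ such that $e_n\alpha=0$ whenever $n>|\alpha|$, and*

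$$
[d_i,X]=e_{i-1}-e_i,\qquad e_{i-1}d_i=d_ie_i\qquad(i\ge1). \tag{2}
$$

*Then $X$ satisfies (1).*

*Proof.* We have

$$
(1+qd_i)(X+qe_i)=(X+qe_{i-1})(1+qd_i),
$$

since the difference of the two sides is $q\bigl([d_i,X]-e_{i-1}+e_i\bigr)+q^2(d_ie_i-e_{i-1}d_i)=0$. Let $H_n=(1+qd_1)\cdots(1+qd_n)$. Using this identity for $i=n,n-1,\dots,1$ gives

$$
H_n(X+qe_n)=(X+q)H_n .
$$

Apply both sides to $\alpha$, with $n>|\alpha|$. Then $e_n\alpha=0$, and $H_n$ agrees with $H$ on both $\alpha$ and $X\alpha$. Hence $HX\alpha=(X+q)H\alpha$. ∎

It remains to find suitable operators $e_i$ for $T$ and for $U$.

### 3.2. The left poset

Write an extra entry $0$ in front of $\alpha$, and delete zeros only at the end of a computation. Then for every $i\ge1$, including $i=1$, a single application of $t_i$ raises the first entry equal to $i-1$. Define

$$
e_i\alpha=\begin{cases}\alpha&\text{if $\alpha$ has an entry equal to $i$,}\\ 0&\text{otherwise.}\end{cases}
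$$

Clearly $e_0=1$, and $e_n\alpha=0$ for $n>|\alpha|$. Since $d_i$ needs an entry $i$ and produces an entry $i-1$, we have $e_{i-1}d_i=d_i=d_ie_i$. So (2) follows for $X=T$ once we show

$$
[d_j,t_i]=0\quad(i\ne j),\qquad [d_i,t_i]=e_{i-1}-e_i .
$$

Let $r$ be the position of the first entry $i-1$ of $\alpha$, and $s$ the position of the last entry $j$, when these exist.

*Case $i\ne j$.* Neither operator creates the value that the other looks for. If $r$ and $s$ exist and are distinct, both $d_jt_i$ and $t_id_j$ raise entry $r$ and lower entry $s$. Otherwise both kill $\alpha$. (If $r=s$, the value $i-1=j$ occurs only once, and whichever operator acts first removes it.)

*Case $i=j$.* If $r<s$, both products raise entry $r$ and lower entry $s$. In every other situation, whichever operator acts first either gives zero or creates exactly the entry that the second one selects. In the latter event the second operator undoes the first, so $d_it_i\alpha=e_{i-1}\alpha$ and $t_id_i\alpha=e_i\alpha$. When $r<s$ we have $e_{i-1}\alpha=e_i\alpha=\alpha$, so in all situations $[d_i,t_i]\alpha=(e_{i-1}-e_i)\alpha$.

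Lemma 1 now gives (1) for $X=T$.

### 3.3. The right poset

Because $d_j$ acts on the last part equal to $j$, for $j\ge1$ and $k\ge0$ we have

$$
d_ja_j=a_{j-1},\qquad d_ja_k=a_kd_j\quad(k\ne j). \tag{3}
$$

**Lemma 2.** *Let $n\ge0$ and $j\ge1$, with $j\ne n+1$. Then $d_j$ commutes with $d_1\cdots d_n$.*

*Proof.* For $0\le m\le n$ put $c_m=d_{m+1}\cdots d_n$, so that $c_n=1$. For every $k\ge0$,

$$
c_ma_k=\begin{cases}a_mc_k&\text{if } m\le k\le n,\\ a_kc_m&\text{otherwise.}\end{cases} \tag{4}
$$

To see this, move $a_k$ to the left using (3). In the first case it passes $d_{k+1}\cdots d_n$ and then absorbs $d_k,\dots,d_{m+1}$ in turn, becoming $a_m$. In the second case it passes every factor.

We show that $[d_j,c_m]\alpha=0$ for all $m\neq j$ with $0\le m\le n$, by induction on the number of parts of $\alpha$. The lemma is the case $m=0$. Every $d_i$ kills the empty composition, so the claim holds for it. Now let $\alpha=a_k\beta$ with $k\ge1$.

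*Case $k\ne j$.* Here $d_j$ commutes with $a_k$ and $a_m$. By (4), the operator $[d_j,c_m]a_k=[d_j,c_ma_k]$ equals $a_m[d_j,c_k]$ or $a_k[d_j,c_m]$. Either one kills $\beta$, by induction.

*Case $k=j$.* Here $[d_j,c_m]a_j=d_jc_ma_j-c_ma_{j-1}$. Since $j\ne m$ and $j\ne n+1$, the numbers $j-1$ and $j$ lie both inside or both outside the interval $[m,n]$. By (3) and (4), the difference is accordingly

$$
a_m(d_jc_j-c_{j-1})=0\qquad\text{or}\qquad(d_ja_j-a_{j-1})c_m=0 .
$$

This completes the induction. ∎

For $X=U$ we take

$$
e_i=a_i\,d_1\cdots d_i .
$$

Again $e_0=1$, and $e_n\alpha=0$ for $n>|\alpha|$. By (3) and the definition of $u_i$,

$$
d_iu_i=e_{i-1},\qquad u_id_i=e_i .
$$

For $k\ne i$, the operator $d_i$ commutes with $u_k=a_k\,d_1\cdots d_{k-1}$, by (3) and Lemma 2. Therefore

$$
[d_i,U]=[d_i,u_i]=e_{i-1}-e_i,\qquad e_{i-1}d_i=d_iu_id_i=d_ie_i .
$$

This is (2), so Lemma 1 gives (1) for $X=U$. The theorem is proved. ∎

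## 4. Why one argument suffices

Fomin's relations for Schur operators [4], studied further in [6], say that $d_j$ commutes with $u_i$ for $i\neq j$, and that $d_iu_i=e_{i-1}$ and $u_id_i=e_i$ for a single sequence with $e_0=1$. The operators $t_i$ do not satisfy them. For example, $d_1t_1(2,1)=(1,2)$, so $d_1t_1\ne1$.

The failure can occur only in the situation $r<s$ of Section 3.2. There $d_it_i$ and $t_id_i$ exchange the same two entries, so the failure cancels in the commutator. Lemma 1 involves $X$ only through its commutators with the $d_i$, which is why it applies to both posets.
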